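\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title[A direct estimate for the flow of Gauduchon metrics]{A direct estimate for the parabolic Monge-Amp\`ere type equation of Gauduchon metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 35K55, 32W20, 58J35}
\keywords{Gauduchon metric, parabolic Monge-Amp\`ere type equation, gradient estimate, Laplacian estimate}

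\begin{abstract}
We give a short proof of Zheng's theorem that the parabolic Monge-Amp\`ere type equation of Gauduchon metrics has a solution for all time, which converges smoothly after normalization. The gradient and the complex Hessian are bounded together, by applying the maximum principle once to a weighted sum of $\Delta u$ and $|\partial u|^2$. The argument needs no derivatives of eigenvalues, no division into cases, no blow-up or Liouville theorem, and no stability estimate. It also reproves the Gauduchon conjecture.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact connected complex manifold with $\dim_{\mathbb C}M=n\geq2$. A Hermitian metric
$$\alpha=\mn\alpha_{i\bar j}\md z^i\wedge\md\bar z^j$$
is a \emph{Gauduchon metric} when $\de\dbar\alpha^{n-1}=0$. Every conformal class contains one \cite{Ga1}. Yau's theorem \cite{Yau} prescribes the volume form of a K\"ahler metric, and in 1984 Gauduchon \cite{Ga2} conjectured that the volume form of a Gauduchon metric can be prescribed as well. The conjecture was settled in the following form.

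\begin{thm}[Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW}]\label{stwthm}
Let $\alpha_0$ be a Hermitian metric and $\alpha$ a Gauduchon metric on $M$. For each $F\in C^\infty(M,\mathbb R)$ there are $u\in C^\infty(M,\mathbb R)$ and $b\in\mathbb R$ such that
\begin{equation}\label{ansatz}
\omega^{n-1}=\alpha_0^{n-1}+\ddbar u\wedge\alpha^{n-2}+\re\big(\mn\de u\wedge\dbar(\alpha^{n-2})\big)
\end{equation}
defines a Hermitian metric $\omega$ with $\omega^n=e^{F+b}\alpha^n$.
\end{thm}

The ansatz \eqref{ansatz} comes from \cite{Po,TW2}, and it makes $\omega$ Gauduchon whenever $\alpha_0$ is. Let $\ast$ be the Hodge star of $\alpha$ and let $\Delta u=\alpha^{\bar ji}\de_i\de_{\bar j}u$. Applying $\frac1{(n-1)!}\ast$ to \eqref{ansatz} gives the $(1,1)$ form
$$
\tilde\omega(u)=\varpi+\frac1{n-1}\big[(\Delta u)\alpha-\ddbar u\big]+Z(u),
$$
where
$$
\varpi=\frac{\ast\alpha_0^{n-1}}{(n-1)!}>0,\qquad
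Z(u)=\frac1{(n-1)!}\ast\re\big(\mn\de u\wedge\dbar(\alpha^{n-2})\big).
$$
With $\psi=(n-1)F$ and $\tilde b=(n-1)b$, the equation of Theorem \ref{stwthm} becomes
\begin{equation}\label{elliptic}
\log\frac{\tilde\omega(u)^n}{\alpha^n}=\psi+\tilde b,\qquad\tilde\omega(u)>0.
\end{equation}
In analogy with the flows of Cao \cite{Cao} and Gill \cite{Gill}, Zheng \cite{Zh} studied
\begin{equation}\label{flow}
\frac{\de u}{\de t}=\log\frac{\tilde\omega(u)^n}{\alpha^n}-\psi,\qquad\tilde\omega(u)>0,\qquad u(\cdot,0)=u_0.
\end{equation}
We give a new proof of the main theorem of \cite{Zh}. That theorem is stated for $n\geq3$ and $\alpha$ Gauduchon; the proof below uses neither restriction.

\begin{thm}\label{mainthm}
Let $\alpha_0,\alpha$ be Hermitian metrics on $M$, and let $\psi,u_0\in C^\infty(M,\mathbb R)$ with $\tilde\omega(u_0)>0$. Then \eqref{flow} has a unique smooth solution $u$ on $M\times[0,\infty)$. As $t\to\infty$, the normalization
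$$
\tilde u=u-\frac{\int_Mu\,\alpha^n}{\int_M\alpha^n}
$$
converges in $C^\infty$ to a function $\tilde u_\infty$ which solves \eqref{elliptic} with
\begin{equation}\label{btilde}
\tilde b=\frac1{\int_M\alpha^n}\int_M\Big(\log\frac{\tilde\omega(\tilde u_\infty)^n}{\alpha^n}-\psi\Big)\alpha^n.
\end{equation}
No other constant makes \eqref{elliptic} solvable, and every solution differs from $\tilde u_\infty$ by a constant.
\end{thm}

The difficulty is to bound the first and second derivatives of $u$. Following \cite{STW}, the proof in \cite{Zh} first obtains an estimate of Hou--Ma--Wu type \cite{HMW},
$$\sup|\ddbar u|\leq C(1+\sup|\de u|^2),$$
by differentiating a perturbed largest eigenvalue and treating several cases. (Guan and Nie \cite{GN} give another proof in the elliptic setting.) It then bounds the gradient by a blow-up argument and the Liouville theorem of \cite{TW1}, which is modelled on \cite{DK}. For elliptic Hessian type equations without gradient terms, Chu and Liu \cite{CL}, Guo and Song \cite{GS}, and Huang, Zhang and Zhang \cite{HZZ} have recently removed the Liouville theorem. They use instead a stability estimate or a modulus of continuity for the solutions.

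Here both steps are replaced by one computation. To see the idea, let $\alpha$ be flat and $a>0$ constant, and let $\sum_if_i\de_i\de_{\bar i}$ be the linearized operator at a point. When this operator is applied to $e^{-au}\Delta u$ or to $e^{-au}|\de u|^2$ and squares are completed, a single troublesome term is left. It is the same term in both cases, namely $e^{-au}\sum_if_iu_{i\bar i}|u_i|^2$, with coefficient $a^2$ in the first and $-2a$ in the second. It therefore cancels for
$$e^{-au}\Big(\Delta u+\frac a2|\de u|^2\Big).$$
To absorb the torsion we let $a$ depend on $u$, keeping the cancellation exact.

\begin{rem}
Several ingredients are borrowed. Lemma \ref{lemgrad} follows B\l ocki's gradient computation \cite{Bl2}, and Lemma \ref{lemlap} is an analogue of the inequality of Aubin \cite{Au} and Yau \cite{Yau}. The use of the skew-symmetry of $Z$, and of a doubly exponential weight, is taken from \cite{STW}; such weights go back to Cherrier \cite{Ch}. A quantity of the same shape as the one above, with the largest eigenvalue in place of $\Delta u$, appears in the weighted estimates of Fu, Li, Zhang and Zhang \cite[Section 7.1]{FLZZ} for Hessian type equations. The zeroth order estimate is proved by the method of B\l ocki \cite{Bl1} and Sz\'ekelyhidi \cite{Sz}, and the convergence argument is Cao's \cite{Cao}.
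\end{rem}

\begin{rem}
Theorem \ref{stwthm} is not used, and it follows from Theorem \ref{mainthm} with $u_0=0$. From outside we use only textbook theory of uniformly elliptic and parabolic equations: short time existence, maximum principles, Schauder estimates, and Theorems \ref{weakharnack}--\ref{evanskrylov} below.
\end{rem}

Section \ref{secprelim} fixes notation and states the classical results we need. Section \ref{seczero} bounds $\de u/\de t$ and $\tilde u$. Section \ref{secmain} contains the main estimate. Uniqueness and long time existence are proved in Section \ref{seclong}, and convergence in Section \ref{secconv}.

\section{Preliminaries}\label{secprelim}
A constant is \emph{uniform} if it depends only on $M,\alpha,\alpha_0,\psi$ and $u_0$. The letters $C,c$ denote positive uniform constants, and $O(Q)$ denotes a quantity of modulus at most $CQ$.

Let $\nabla$ be the Chern connection of $\alpha$, with torsion $T_{ik}^r=-T_{ki}^r$. Components of tensors are taken in an $\alpha$-unitary frame, and all sums are written out. For a real function $v$ we put $v_i=\nabla_iv$ and $v_{i\bar j}=\nabla_{\bar j}\nabla_iv$. Then
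\begin{equation}\label{comm1}
\nabla_iv_k=\nabla_kv_i-\sum_rT_{ik}^rv_r,\qquad
\nabla_iv_{k\bar j}=\nabla_kv_{i\bar j}-\sum_rT_{ik}^rv_{r\bar j}.
\end{equation}
Interchanging $\nabla_i$ and $\nabla_{\bar j}$ on a tensor produces only curvature times that tensor. Combining this with \eqref{comm1} and its conjugate, we get
\begin{align}
\label{comm2}
\nabla_{\bar i}\nabla_iv_k&=\nabla_kv_{i\bar i}-\sum_rT_{ik}^rv_{r\bar i}+O(|\de v|),\\
\label{comm3}
\nabla_{\bar k}\nabla_kv_{i\bar i}&=\nabla_{\bar i}\nabla_iv_{k\bar k}-2\re\sum_r\overline{T_{ki}^r}\,\nabla_kv_{i\bar r}+O(|\de\dbar v|).
\end{align}

Write $(n-1)Z(v)=\mn Y(v)_{i\bar j}\md z^i\wedge\md\bar z^j$. The next lemma, observed in \cite{STW}, is all we need to know about this term.

\begin{lem}\label{lemskew}
There is a smooth tensor $\tau$, depending only on $\alpha$, such that
$$
Y(v)_{i\bar j}=\sum_r\big(\tau_{i\bar j\bar r}v_r+\overline{\tau_{j\bar i\bar r}}\,v_{\bar r}\big),\qquad\tau_{i\bar j\bar r}=-\tau_{i\bar r\bar j}.
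$$
In particular $\tau_{k\bar i\bar i}=0$, and the same is true of the covariant derivatives of $\tau$.
\end{lem}
\begin{proof}
The form $\eta=\dbar(\alpha^{n-2})$ has type $(n-2,n-1)$, so $\ast\eta$ has type $(1,2)$ and is skew in its two barred indices. Up to sign, $\ast(\de v\wedge\eta)$ is the contraction of $\ast\eta$ with the $(0,1)$ vector dual to $\de v$. Since $\ast$ is a real operator, the formula holds with $\tau$ a constant multiple of $\ast\eta$.
\end{proof}

We now state three classical estimates. The first two are obtained from their local versions along a chain of overlapping coordinate balls. In them, $\mathcal L$ is a linear second order operator on $M$ with no zeroth order term. Its coefficients are bounded and uniformly elliptic in a fixed finite atlas, and the constants depend only on the atlas and these bounds.

\begin{thm}[Weak Harnack inequality {\cite[Theorem 9.22]{GT}}]\label{weakharnack}
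There are $\nu,C>0$ such that, if $w\geq0$ is smooth and $\mathcal Lw\leq K$ for a constant $K\geq0$, then $(\int_Mw^\nu\alpha^n)^{1/\nu}\leq C(\inf_Mw+K)$.
\end{thm}

\begin{thm}[Krylov and Safonov \cite{KS}; see {\cite[Chapter VII]{Lie}}]\label{harnack}
Allow $\mathcal L$ to depend on $t$. If $w\geq0$ is a smooth solution of $\de_tw=\mathcal Lw$ on $M\times[s,s+1]$, then $\sup_Mw(\cdot,s+\frac12)\leq C\inf_Mw(\cdot,s+1)$.
\end{thm}

\begin{thm}[Evans--Krylov estimate; see \cite{Kr1,Kr2}]\label{evanskrylov}
Let $w$ be a smooth solution of
$$\de_tw=\inf_\beta\big\{\tr(P_\beta(x)D^2w)+b_\beta(x)\cdot Dw+c_\beta(x)\big\}$$
on a Euclidean cylinder $Q_r=B_r\times(-r^2,0]$. Suppose that, uniformly in $\beta$, the coefficients are bounded in $C^2(B_r)$ and the symmetric matrices $P_\beta$ are positive definite. Then $\|w\|_{C^{2+\gamma,1+\gamma/2}(Q_{r/2})}\leq C$, where $\gamma\in(0,1)$ and $C$ depend only on these bounds, the dimension, $r$ and $\sup_{Q_r}(|w|+|Dw|)$.
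\end{thm}

\section{Preliminary estimates}\label{seczero}
Put $h=(n-1)\tilde\omega(u)$ and $\chi=(n-1)\varpi$, and write $\dot u=\de_tu$. In a unitary frame \eqref{flow} reads
\begin{equation}\label{heq}
\begin{split}
\dot u&=\log\det(h_{i\bar j})-\psi-n\log(n-1),\\
h_{i\bar j}&=\chi_{i\bar j}+(\Delta u)\delta_{ij}-u_{i\bar j}+Y(u)_{i\bar j}.
\end{split}
\end{equation}
When computing at a point, we choose the frame so that $h_{i\bar j}=\mu_i\delta_{ij}$, and set
$$
f_i=\sum_{k\neq i}\frac1{\mu_k},\qquad\F=\sum_k\frac1{\mu_k}.
$$
The linearization of the right side of \eqref{heq} is
\begin{equation}\label{Ldefn}
L\varphi=\sum_i\frac{\Delta\varphi-\varphi_{i\bar i}+Y(\varphi)_{i\bar i}}{\mu_i}
=\sum_if_i\varphi_{i\bar i}+\sum_i\frac{Y(\varphi)_{i\bar i}}{\mu_i}.
\end{equation}
It is elliptic, so \eqref{flow} has a smooth solution on a maximal interval $[0,T)$ with $0<T\leq\infty$. We write $\Box=L-\de_t$.

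\begin{lem}\label{lemdot}
On $M\times[0,T)$ we have
$$
|\dot u|\leq C,\qquad c\leq\mu_1\cdots\mu_n\leq C,\qquad\F\geq c,\qquad-\Box\tilde u\geq c\F-C.
$$
\end{lem}
\begin{proof}
Differentiating \eqref{heq} in $t$ gives $\Box\dot u=0$, so the maximum principle bounds $\dot u$. The second claim then follows from \eqref{heq}, and the third from the arithmetic-geometric mean inequality. Finally $|\de_t\tilde u|\leq C$ and $L\tilde u=n-\sum_i\chi_{i\bar i}/\mu_i\leq n-c\F$.
\end{proof}

\begin{prop}\label{propzero}
There is a uniform constant $K$ with $|\tilde u|\leq K$ on $M\times[0,T)$.
\end{prop}
\begin{proof}
Fix $t$, and put $v=u(\cdot,t)-\sup_Mu(\cdot,t)$ and $m=\inf_Mv$. Since $\tilde u$ has mean zero, it suffices to bound $m$ from below. From $\tr_\alpha h>0$ we get $(n-1)\Delta v+\tr_\alpha Y(v)\geq-C$. Theorem \ref{weakharnack} applied to $-v$ gives
\begin{equation}\label{Lnu}
\int_M|v|^\nu\alpha^n\leq C.
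\end{equation}

Take a coordinate ball $U=\{|z|<1\}$, centred at a minimum point of $v$, on which $\alpha$ is uniformly equivalent to the Euclidean metric. For $\varepsilon\in(0,1)$ put $w=v+\varepsilon|z|^2$ and
$$E=\{z\in U:\ |Dw|<\varepsilon/2,\ D^2w\geq0,\ v\leq m+1\},$$
where $D$ denotes real derivatives. If $\xi\in\mathbb R^{2n}$ and $|\xi|<\varepsilon/2$, then $w-\xi\cdot z$ equals $m$ at the origin and exceeds $m$ on $\de U$. Its minimum is therefore attained at a point of $E$ where $Dw=\xi$. By the area formula,
\begin{equation}\label{area}
c\,\varepsilon^{2n}\leq\int_E\det D^2w.
\end{equation}

On $E$ we have $|\de v|\leq C\varepsilon$ and $\ddbar v\geq-C\varepsilon\alpha$, hence $h\geq\chi-C\varepsilon\alpha$. Fix a uniform $\varepsilon$ so small that $h\geq\chi/2$ on $E$. As $\mu_1\cdots\mu_n\leq C$, it follows that $h\leq C\alpha$ on $E$, and taking the trace gives $\Delta w\leq C$ there. Since $D^2w\geq0$ on $E$, this bounds $D^2w$. Now \eqref{area} shows that $E$ has volume at least $c$. Because $v\leq m+1$ on $E$, \eqref{Lnu} bounds $m$.
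\end{proof}

\section{First and second order estimates}\label{secmain}
\begin{thm}\label{mainestimate}
On $M\times[0,T)$ we have
$$|\de u|+|\de\dbar u|\leq C,\qquad c\,\alpha\leq\tilde\omega(u)\leq C\alpha.$$
\end{thm}

We first introduce some notation. Let
$$
p=1+|\de u|^2,\qquad N=p+\sum_i\mu_i,\qquad
\langle\varphi,u\rangle=\re\sum_if_i\varphi_iu_{\bar i},\qquad q=\langle u,u\rangle.
$$
By \eqref{heq},
\begin{equation}\label{hess}
u_{i\bar j}=(\Delta u-\mu_i)\delta_{ij}+O(\sqrt p),\qquad
\sum_i\mu_i=(n-1)\Delta u+O(\sqrt p),
\end{equation}
so that $|\de u|+|\de\dbar u|\leq CN$. Differentiating the equation will produce the two good terms
$$
G=\sum_{i,j,k}\frac{|\nabla_kh_{i\bar j}|^2}{\mu_i\mu_j},\qquad
H=\sum_{i,k}f_i|\nabla_iu_k|^2.
$$
The term that will cancel is
\begin{equation}\label{Xdefn}
X=\sum_k\sum_{i\neq k}\frac{\mu_i+\mu_k}{\mu_i}|u_k|^2=(n-1)|\de u|^2+\sum_kf_k\mu_k|u_k|^2.
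\end{equation}
The first expression shows that $0\leq X\leq Nq$.

\begin{lem}\label{lemgrad}
We have
\begin{align}
\label{grad1}\Box p&\geq H-Cp\F,\\
\label{grad2}\langle p,u\rangle&\leq\sqrt{Hpq}+q\Delta u-X+Cp\big(1+\sqrt{q\F}\big).
\end{align}
\end{lem}
\begin{proof}
We have
\begin{equation}\label{pi}
p_i=\sum_k\big(u_{\bar k}\nabla_iu_k+u_ku_{i\bar k}\big).
\end{equation}
Let $\nabla_V=\sum_k(u_{\bar k}\nabla_k+u_k\nabla_{\bar k})$. By \eqref{comm1} and \eqref{pi}, $\nabla_Vu_r=p_r+O(p)$, so $\nabla_VY(u)=Y(p)+O(p)$. Applying $\nabla_V$ to \eqref{heq} and using $\F\geq c$, we obtain
$$
\de_tp=\sum_if_i\nabla_Vu_{i\bar i}+\sum_i\frac{Y(p)_{i\bar i}}{\mu_i}+O(p\F).
$$
On the other hand, \eqref{pi}, \eqref{comm1} and \eqref{comm2} give
\begin{align*}
p_{i\bar i}&=\sum_k\big(|\nabla_iu_k|^2+|u_{i\bar k}|^2\big)+\nabla_Vu_{i\bar i}+O\Big(\sqrt p\sum_k|u_{i\bar k}|+p\Big)\\
&\geq\sum_k|\nabla_iu_k|^2+\nabla_Vu_{i\bar i}-Cp.
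\end{align*}
Multiplying by $f_i$ and summing proves \eqref{grad1}.

For \eqref{grad2}, insert \eqref{pi} into $\langle p,u\rangle$. By the Cauchy--Schwarz inequality, the terms containing $\nabla_iu_k$ contribute at most $\sqrt{Hpq}$. By \eqref{hess}, the others contribute
$$
\sum_if_i(\Delta u-\mu_i)|u_i|^2+O\Big(p\sum_if_i|u_i|\Big)
=q\Delta u-X+(n-1)|\de u|^2+O\big(p\sqrt{q\F}\big).\qedhere
$$
\end{proof}

\begin{lem}\label{lemlap}
We have
\begin{align}
\label{lap1}\Box\Delta u&\geq G-C\sqrt{\F}\big(\sqrt{NG}+\sqrt H+N\sqrt{\F}\big),\\
\label{lap2}\langle\Delta u,u\rangle&\leq\sqrt{GX}+C\sqrt q\big(\sqrt H+N\sqrt{\F}\big).
\end{align}
\end{lem}
\begin{proof}
For each $i$ put $R_i=N+\sum_{k\neq i}\sum_r|\nabla_ku_r|$. The definition of $f_k$ gives
\begin{equation}\label{Rsum}
\Big(\sum_i\frac{R_i^2}{\mu_i}\Big)^{1/2}\leq C\big(\sqrt H+N\sqrt\F\big).
\end{equation}
By \eqref{comm1}, every first or second covariant derivative of $u$ is $O(R_i)$, except possibly $\nabla_iu_i$ and its conjugate. Lemma \ref{lemskew} then shows that, for $k\neq i$ and all $r$,
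\begin{equation}\label{Yder}
\begin{gathered}
\nabla_kY(u)_{i\bar r}=O(R_i),\qquad\nabla_iY(u)_{k\bar i}=O(R_i),\\
\sum_\ell\nabla_{\bar\ell}\nabla_\ell Y(u)_{i\bar i}=Y(\Delta u)_{i\bar i}+O(R_i).
\end{gathered}
\end{equation}
Indeed, the exceptional derivatives do not occur in the first expression. In the second, $\nabla_iu_i$ has coefficient $\tau_{k\bar i\bar i}=0$ and its conjugate does not occur. In the third, their coefficients are $\nabla_{\bar i}\tau_{i\bar i\bar i}=0$ and its conjugate, while the third derivatives of $u$ give $Y(\Delta u)_{i\bar i}+O(N)$ by \eqref{comm1} and \eqref{comm2}.

Let $k\neq i$. From \eqref{heq}, \eqref{Yder} and \eqref{comm1},
\begin{align*}
\nabla_kh_{i\bar r}&=\delta_{ir}(\Delta u)_k-\nabla_ku_{i\bar r}+O(R_i),\\
\nabla_ih_{k\bar i}&=-\nabla_ku_{i\bar i}+O(R_i).
\end{align*}
Subtracting the second line from the first with $r=i$ gives
\begin{equation}\label{codazzi}
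(\Delta u)_k=\nabla_kh_{i\bar i}-\nabla_ih_{k\bar i}+O(R_i)\qquad(k\neq i).
\end{equation}
Using the first line for $r\neq i$ and the second for $r=i$, we also get
\begin{equation}\label{third}
|\nabla_ku_{i\bar r}|\leq\sqrt{\mu_iNG}+CR_i\qquad(k\neq i).
\end{equation}

Applying $\Delta$ to \eqref{heq} gives
$$
\de_t\Delta u=\sum_{i,k}\frac{\nabla_{\bar k}\nabla_kh_{i\bar i}}{\mu_i}-G-\Delta\psi.
$$
The torsion term in \eqref{comm3} vanishes for $k=i$, and for $k\neq i$ it is controlled by \eqref{third}. Together with \eqref{Yder}, this yields
$$
\sum_k\nabla_{\bar k}\nabla_kh_{i\bar i}=\Delta\Delta u-(\Delta u)_{i\bar i}+Y(\Delta u)_{i\bar i}+O\big(\sqrt{\mu_iNG}+R_i\big).
$$
Divide by $\mu_i$ and sum. Then \eqref{lap1} follows from \eqref{Ldefn}, the Cauchy--Schwarz inequality and \eqref{Rsum}.

Finally, \eqref{codazzi} gives
$$
\langle\Delta u,u\rangle=\re\sum_k\sum_{i\neq k}\bigg(u_{\bar k}\,\frac{\nabla_kh_{i\bar i}}{\mu_i}
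-\sqrt{\frac{\mu_k}{\mu_i}}\,u_{\bar k}\,\frac{\nabla_ih_{k\bar i}}{\sqrt{\mu_k\mu_i}}
+\frac{u_{\bar k}\,O(R_i)}{\mu_i}\bigg).
$$
No component of $\nabla h$ occurs twice in this sum. By the Cauchy--Schwarz inequality and \eqref{Xdefn}, the first two terms therefore add up to at most $\sqrt{GX}$. The last contributes at most $C\sqrt q\,(\sum_iR_i^2/\mu_i)^{1/2}$, and \eqref{Rsum} gives \eqref{lap2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainestimate}]
Let $A\geq8$ be a large constant. Until $A$ is fixed, $C$ and $c$ do not depend on it. With $K$ as in Proposition \ref{propzero}, define the following functions of $\tilde u$:
$$
a=8Ae^{A(K-\tilde u)}\geq8A,\qquad\rho=e^{a/A},\qquad\sigma=\frac{a-A}2\,\rho.
$$
Since $a'=-Aa$, their derivatives are
$$
\rho'=-a\rho,\qquad\rho''=(a^2+aA)\rho,\qquad
\sigma'=-\frac{a^2}2\rho,\qquad\sigma''=\frac{a^2}2(a+2A)\rho.
$$
We apply the maximum principle to
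$$\Phi=\rho\,\Delta u+\sigma p.$$
Put $W=N+ap$. By \eqref{hess}, for $A$ large,
\begin{equation}\label{Wcomp}
cW\leq\Delta u+\frac a4p\leq\frac\Phi\rho\leq\Delta u+\frac a2p\leq CW.
\end{equation}
The product rule gives
\begin{equation}\label{product}
\frac{\Box\Phi}\rho=\mathrm I+\mathrm{II}+(a^2+aA)q\Delta u+\frac{a^2}2(a+2A)pq-a\Big(\Delta u+\frac a2p\Big)\Box\tilde u,
\end{equation}
where
$$
\mathrm I=\Box\Delta u-2a\langle\Delta u,u\rangle,\qquad
\mathrm{II}=\frac{a-A}2\,\Box p-a^2\langle p,u\rangle.
$$
All errors will be bounded by multiples of
$$\E=aW\Big(1+q+\sqrt{q\F}+\frac\F a\Big).$$

By Lemma \ref{lemlap},
\begin{align*}
\mathrm I\geq{}&G-2\sqrt G\big(a\sqrt X+C\sqrt{N\F}\big)\\
&-C\big(\sqrt\F+a\sqrt q\big)\sqrt H-CN\big(\F+a\sqrt{q\F}\big).
\end{align*}
Since $X\leq Nq$, the first line is at least
$$-\big(a\sqrt X+C\sqrt{N\F}\big)^2\geq-a^2X-CN\big(\F+a\sqrt{q\F}\big).$$
Also $C(\sqrt\F+a\sqrt q)\sqrt H\leq H+C(\F+a^2q)$. As $N\leq W$ and $a\leq W$, we conclude that
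\begin{equation}\label{I}
\mathrm I\geq-a^2X-H-C\E.
\end{equation}
By Lemma \ref{lemgrad} and $ap\leq W$,
\begin{equation}\label{II}
\mathrm{II}\geq a^2X-a^2q\Delta u+\frac{a-A}2H-a^2\sqrt{Hpq}-C\E.
\end{equation}

When \eqref{I} and \eqref{II} are inserted in \eqref{product}, the terms $a^2X$ cancel, and so do the terms $a^2q\Delta u$. The terms containing $H$ satisfy
$$
\frac{a-A-2}2H-a^2\sqrt{Hpq}\geq-\frac{a^4pq}{2(a-A-2)}\geq-\frac{a^2}2\Big(a+\frac32A\Big)pq,
$$
where the last step uses $a\geq8A$ and $A\geq8$. Hence
$$
\frac{\Box\Phi}\rho\geq aAq\Big(\Delta u+\frac a4p\Big)-a\Big(\Delta u+\frac a2p\Big)\Box\tilde u-C\E.
$$
By \eqref{Wcomp} and Lemma \ref{lemdot}, this gives
$$
\frac{\Box\Phi}{a\rho W}\geq(cA-C)q+\Big(c-\frac Ca\Big)\F-C\sqrt{q\F}-C.
$$
We estimate $C\sqrt{q\F}\leq\frac c4\F+C'q$ and then fix a uniform $A$ so large that
\begin{equation}\label{final}
\frac{\Box\Phi}{a\rho W}\geq q+\frac c2\F-C.
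\end{equation}
From now on $a$ and $\rho$ lie between positive uniform constants.

Let $T'<T$, and consider a maximum point of $\Phi$ on $M\times[0,T']$. If it lies at $t=0$, then $\Phi\leq C$. Otherwise $\Box\Phi\leq0$ there, and \eqref{final} gives $q+\F\leq C$ at that point. The bound on $\F$ gives $\mu_i\geq c$ for all $i$, and then $\mu_1\cdots\mu_n\leq C$ gives $\mu_i\leq C$. Thus $f_i\geq c$, and the bound on $q$ gives $p\leq C$. So $\Phi\leq C$ in this case too.

By \eqref{Wcomp}, $N\leq C$ on $M\times[0,T)$. This bounds $|\de u|$, $|\de\dbar u|$ and the $\mu_i$ from above. The lower bound for the $\mu_i$ follows from $\mu_1\cdots\mu_n\geq c$.
\end{proof}

\section{Proof of uniqueness and long time existence}\label{seclong}
\begin{lem}\label{lemhigh}
For $\epsilon\in(0,T)$ and $k\geq0$, we have $\|\tilde u(\cdot,t)\|_{C^k(M)}\leq C_{k,\epsilon}$ for all $t\in[\epsilon,T)$, where $C_{k,\epsilon}$ depends only on $k$, $\epsilon$ and the data.
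\end{lem}
\begin{proof}
Work in a coordinate ball with a smooth unitary frame. For a positive Hermitian matrix $h$,
$$\log\det h=\min_{B>0}\big\{\tr(Bh)-\log\det B-n\big\},$$
with the minimum attained at $B=h^{-1}$. By Theorem \ref{mainestimate}, along the flow we may restrict the minimum to Hermitian matrices with $cI\leq B\leq CI$. For each such $B$, the expression $\tr(Bh)$ is affine in $u$, with smooth coefficients independent of $t$ and no zeroth order term. Its principal part is given by $(\tr B)I-B\geq cI$. So \eqref{heq} has the form required in Theorem \ref{evanskrylov}.

Given $t_0\in[\epsilon,T)$, let $w$ be $u$ minus its mean at time $t_0$. By Lemma \ref{lemdot}, Proposition \ref{propzero} and Theorem \ref{mainestimate}, $|w|+|Dw|\leq C$ for $\max(0,t_0-1)\leq t\leq t_0$. Theorem \ref{evanskrylov} bounds $w$ in $C^{2+\gamma,1+\gamma/2}$ on cylinders of a fixed size ending at $t_0$. The first derivatives of $w$ then solve linear parabolic equations with H\"older coefficients, and repeated use of the Schauder estimates gives all higher bounds.
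\end{proof}

\begin{proof}[Proof of uniqueness and long time existence in Theorem \ref{mainthm}]
The condition $\tilde\omega(u)>0$ is convex in $u$. Integrating \eqref{Ldefn} along the segment between two solutions shows that their difference solves a linear parabolic equation with no zeroth order term. It vanishes at $t=0$, hence identically.

Suppose that $T<\infty$. By Lemmas \ref{lemdot} and \ref{lemhigh}, $u(\cdot,t)$ converges smoothly as $t\to T$. By Theorem \ref{mainestimate} the limit satisfies $\tilde\omega\geq c\,\alpha$. Short time existence then continues the solution past $T$, contradicting maximality.
\end{proof}

\section{Proof of convergence}\label{secconv}
\begin{proof}[Proof of the remaining assertions of Theorem \ref{mainthm}]
Put $b_+(t)=\sup_M\dot u(\cdot,t)$, $b_-(t)=\inf_M\dot u(\cdot,t)$ and $\theta=b_+-b_-$. Since $\Box\dot u=0$, the function $b_+$ is nonincreasing and $b_-$ is nondecreasing. By Theorem \ref{mainestimate}, $L$ has uniformly bounded, uniformly elliptic coefficients.

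For $s\geq0$, the functions $b_+(s)-\dot u$ and $\dot u-b_-(s)$ are nonnegative solutions of $\Box w=0$ on $M\times[s,s+1]$, and their sum is $\theta(s)$. Applying Theorem \ref{harnack} to both and adding, we get
$$\theta(s)\leq C\big(\theta(s)-\theta(s+1)\big).$$
Therefore $\theta(t)\leq Ce^{-\kappa t}$ for a uniform $\kappa>0$. In particular $b_+$ and $b_-$ have a common limit $\tilde b$, and $\dot u\to\tilde b$ uniformly.

As $|\de_t\tilde u|\leq\theta$, the functions $\tilde u(\cdot,t)$ converge uniformly to a limit $\tilde u_\infty$. By Lemma \ref{lemhigh} and the Arzel\`a--Ascoli theorem, the convergence holds in $C^\infty$. Theorem \ref{mainestimate} gives $\tilde\omega(\tilde u_\infty)>0$. Since $\tilde\omega(u)=\tilde\omega(\tilde u)$, letting $t\to\infty$ in \eqref{flow} gives \eqref{elliptic}, and averaging over $M$ gives \eqref{btilde}.

Finally, suppose that $v$ solves \eqref{elliptic} with a constant $b'$. Linearizing along the segment from $\tilde u_\infty$ to $v$ gives $\mathcal L(v-\tilde u_\infty)=b'-\tilde b$, where $\mathcal L$ is elliptic and has no zeroth order term. Evaluating at a maximum and at a minimum of $v-\tilde u_\infty$ shows that $b'=\tilde b$. The strong maximum principle then shows that $v-\tilde u_\infty$ is constant.
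\end{proof}

\end{document}
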